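\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\bw}{\bar\omega}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
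\newtheorem{assumptions}[proposition]{Assumptions}

\title{The Poisson threshold for high local maxima of smooth Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take the local maxima above a level $u$, in a ball of radius $R$, of a smooth stationary Gaussian field on $\bR^d$ whose correlations decay like $|x|^{-\beta}$. We find the level at which this whole point process becomes indistinguishable from a Poisson process. For $u^2=2\alpha d\log R$, the total variation distance between the two drops from $1$ to $0$ at
$\alpha_*=\max\{1-\beta/d,\ \sigma_c^2/(1+\sigma_c^2)\}$, where $\sigma_c^2$ is the critical variance of the field. Above the second of these values, the distance is asymptotically that between two explicit Gaussian measures. For the random plane wave it equals $\erf\big(\sqrt{R^3u^6e^{-u^2}/(96\pi^3)}\big)+o(1)$, uniformly in $R$, so the transition occurs at $u^2=3\log R+3\log\log R+O(1)$. For the Bargmann-Fock field it occurs at $u^2\sim\frac{4d}3\log R$. The proof compares the process with its Palm version in Hellinger distance, by computing the Fisher information that the maxima carry about a shift of the field.
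\end{abstract}

\tableofcontents

\section{Overview}

High excursions of a stationary Gaussian field with decaying correlations converge weakly to a Poisson process after rescaling \cite{LLR,Pit}. This is a statement about windows that contain a bounded number of excursions. In a window of radius $R$ it therefore describes only levels close to the maximum of the field, $u\sim\sqrt{2d\log R}$. At lower levels the number of peaks is a power of $R$, and weak dependence between many pairs of them can accumulate. We ask how far the level can be lowered before some test distinguishes the peaks from independent points.

Earlier work on this question concerns discrete models. For Gaussian sequences, rates of Poisson approximation go back to Rootz\'en \cite{Roo} and Holst and Janson \cite{HJ}, and Piterbarg \cite{Pit23} proved convergence in variation at levels below the classical ones. Miller and Sousi \cite{MS} asked whether the late points of a random walk have a sharp threshold in total variation. Olesker-Taylor and Sousi \cite{OS} gave bounds on this threshold, which do not match, for the walk and for the high points of the free field. Pr\'evost, Rodriguez and Sousi \cite{PRS} found the threshold for the walk when a small change of the level is allowed in the comparison. It is governed by pairs of neighbouring points.

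We consider a smooth field $f$ on $\bR^d$ with covariance $r(x)=\bE[f(0)f(x)]$. The main examples are the \emph{Bargmann-Fock field}, with $r(x)=e^{-|x|^2/2}$, and the \emph{random plane wave} (RPW), with $d=2$ and $r(x)=J_0(|x|)$. Beliaev and Hegde \cite{BH} proved weak Poisson convergence of the high local maxima for a class containing both. For the planar Bargmann-Fock field they also showed that the \emph{number} of these maxima in a box is within $Ce^{-cu^2}$ of a Poisson variable. They asked how far the point process itself is from a Poisson process, and how this depends on the decay of $r$. Their motivation was the RPW, whose maxima appear in simulations to form filaments at moderate levels and to be independent at high levels. The filaments are studied in \cite{Tacy,GPS}.

We answer these questions in total variation, for the exact positions of all the points. Theorem \ref{thm-rate} gives a rate for every polynomial decay of correlations. Theorem \ref{thm-exact} computes the distance up to $o(1)$, and Corollary \ref{cor-threshold} gives the sharp threshold. There are exactly two obstructions to Poisson behaviour. One is local: two high maxima may occur at bounded distance. The other is global, and is measured by the $L^2$ norm of $r$ over the window. The local obstruction determines the threshold of the Bargmann-Fock field. The global one determines that of the RPW, for which we obtain the whole transition (Theorem \ref{thm-rpw}).

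As in the Chen-Stein method \cite{BB,CX}, we compare the process with its Palm version. Conditioning on a maximum at $x$ adds roughly $u\,r(\cdot-x)$ to the field \cite{Lin,BH}. The resulting coupling displaces all the other maxima, so it does not control their positions in total variation. We treat the shift as a statistical parameter instead. Near the high maxima it can be imitated by a random Cameron-Martin vector of small norm, and Gaussian integration by parts then gives its score. (Malliavin calculus was used to compute scores of diffusions in \cite{Gob}.) This bounds the Hellinger distance to the Palm version, which the Poincar\'e inequality turns into a bound on the distance to the Poisson process. For integer-valued variables, that last idea appears in \cite{KHJ}. To find the exact distance, we show that the square root of the likelihood ratio nearly solves a linear equation whose solutions are determined by their mean.

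\section{Main results}

\subsection{Quantitative convergence}

Let $f$ be a centred stationary Gaussian field on $\bR^d$, $d\ge1$, with smooth sample paths. Write $B_R$ for the ball of radius $R$ about the origin and $|B_R|$ for its volume. Let $\eta$ be the point process of local maxima of $f$ in $B_R$ with height above $u$, and let $\lambda=\lambda(u)$ be its intensity. Let $\Pi$ be the law of the Poisson process of intensity $\lambda$ in $B_R$. We study
\[
\sd(R,u)=d_{TV}(\mathcal L(\eta),\Pi).
\]
It is non-decreasing in $R$, since restricting to a smaller ball cannot increase the distance.

The \emph{critical variance} of Taylor, Takemura and Adler \cite{TTA}, and the associated exponent, are
\[
\sigma_c^2=\sup_{y\ne0}\frac{\Var(f(y)\mid f(0),\nabla f(0))}{(1-r(y))^2},\qquad \kappa=\frac{1+\sigma_c^{-2}}2 .
\]

\begin{assumptions}\label{ass} Conditions 1 and 2 are always in force. Conditions 3 and 4 are used only where stated.
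\begin{enumerate}
\item Normalisation: $r(0)=1$ and $\hess r(0)=-\Id$.
\item Decay: for some $\beta>0$, each partial derivative of $r$, including $r$ itself, is $O(\omega)$, where $\omega(x)=(1+|x|^2)^{-\beta/2}$.
\item Exactness of the exponent: if $\beta<d/2$, then $\int_{B_R}r^2\ge cR^{d-2\beta}$ for $R\ge1$.
\item Non-degeneracy: $\sigma_c>1$, and for $y\ne0$ the variable $f(y)$ is not a linear function of $(f(0),\nabla f(0),\hess f(0))$.
\end{enumerate}
\end{assumptions}

Conditions 1 and 2 imply $1\le\sigma_c<\infty$, so $1/2<\kappa\le1$. They also give $\lambda\sim(2\pi)^{-(d+1)/2}u^{d-1}e^{-u^2/2}$. The Bargmann-Fock field satisfies all four conditions with any $\beta\ge d/2$. After a dilation the RPW satisfies them with $\beta=1/2$. See Appendix \ref{app-ex}.

Put
\[
n=\lambda|B_R|,\qquad \Omega=\int_{B_R}\omega^2,\qquad s=\lambda u^2\sqrt{|B_R|\,\Omega}.
\]
The first two theorems concern, for a fixed $\ep>0$, the windows with
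\begin{equation}\label{range}
1\le R^d\le e^{(\kappa-\ep)u^2}.
\end{equation}

\begin{theorem}\label{thm-rate}
There are $C,c>0$, depending only on $f$ and $\ep$, such that for large $u$ and all $R$ satisfying \eqref{range},
\[
\sd(R,u)\le Cs+e^{-cu^2}.
\]
\end{theorem}

\subsection{The exact distance}

Let $\mathcal W$ be a white noise on $B_R$ independent of $f$, and define
\[
\sd_G(R,u)=d_{TV}\big(\mathcal L(\mathcal W+u\sqrt\lambda\,f),\ \mathcal L(\mathcal W)\big).
\]
Equivalently, let $A$ be the operator on $L^2(B_R)$ with kernel $\lambda u^2r(x-y)$, and let $a_i\ge0$ be its eigenvalues. Then $\sd_G$ is the distance between $\bigotimes_i\mathcal N(0,1+a_i)$ and $\bigotimes_i\mathcal N(0,1)$.

\begin{theorem}\label{thm-exact}
Assume condition 3. As $u\to\infty$, uniformly in $R$ satisfying \eqref{range},
\[
\sd(R,u)=\sd_G(R,u)+o(1).
\]
In particular, in this range $\sd\to0$ if and only if $\|A\|_{HS}\to0$, and $\sd\to1$ if and only if $\|A\|_{HS}\to\infty$.
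\end{theorem}

\subsection{The threshold}

The range \eqref{range} is optimal, because close pairs of maxima appear beyond it.

\begin{theorem}\label{thm-pairs}
Assume condition 4. If $u\to\infty$ and $R^d\ge e^{(\kappa+\ep)u^2}$, then $\sd(R,u)\to1$.
\end{theorem}

\begin{corollary}\label{cor-threshold}
Assume conditions 3 and 4. Let $u=\sqrt{2\alpha d\log R}$ with $\alpha>0$ fixed, and let
\[
\alpha_*=\max\Big\{1-\frac\beta d,\ \frac{\sigma_c^2}{1+\sigma_c^2}\Big\}.
\]
As $R\to\infty$, we have $\sd(R,u)\le R^{-c}$ for some $c>0$ if $\alpha>\alpha_*$, and $\sd(R,u)\to1$ if $\alpha<\alpha_*$. For the Bargmann-Fock field $\alpha_*=2/3$ in every dimension. For the RPW $\alpha_*=3/4$.
\end{corollary}

\begin{theorem}\label{thm-rpw}
For the random plane wave with covariance $J_0(|x|)$, as $u\to\infty$,
\[
\sup_{R>0}\Bigg|\sd(R,u)-\erf\Bigg(\sqrt{\frac{R^3u^6e^{-u^2}}{96\pi^3}}\Bigg)\Bigg|\to0 .
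\]
In particular, if $u^2=3\log R+3\log\log R+t$ and $R\to\infty$, then $\sd(R,u)\to\erf\big(3e^{-t/2}/\sqrt{32\pi^3}\big)$.
\end{theorem}

\textbf{Remarks:}
\begin{itemize}
\item At the transition the RPW has of order $\sqrt R/\log R$ maxima above $u$. The proof identifies the log-likelihood ratio there. Up to a constant and an error tending to zero in probability, it is the compensated sum of $u^2J_0(|x-y|)$ over pairs of points. So the first detectable structure is a weak oscillating pair interaction across the whole window.
\item When the threshold is determined by close pairs, as for the Bargmann-Fock field, we locate it to first order only and do not describe its critical window.
\end{itemize}

\section{Proofs}

The standard tools that we use are stated in Appendices \ref{app-gauss} and \ref{app-poisson}.

\subsection{Proof of Theorem \ref{thm-rate}}

Fix $s_0\ge1$ and an auxiliary parameter $a\ge1$. Assume \eqref{range} and $s\le s_0$, and let $u$ be large. Constants $C,c$ and $o(\cdot)$ terms may depend on $f,\ep,s_0,a$, but on nothing else. Constants $C_0$ do not depend on $a$. For Theorem \ref{thm-rate} it is enough to take $s_0=a=1$.

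Since $\omega$ is radially decreasing, we have for all $y$
\begin{equation}\label{basic}
\lambda u^4\Omega=\frac{s^2}n,\qquad \int_{B_{R+5}}\omega(z-y)^2dz\le C_0\Omega,\qquad \lambda u^2\int_{B_{R+5}}\omega(z-y)\,dz\le C_0s .
\end{equation}
The triangle inequality gives
\begin{equation}\label{triangle}
\omega(y-x)\omega(z-x)\le C_0\,\omega(y-z)\max\{\omega(y-x),\omega(z-x)\}.
\end{equation}
Let $L=u^{10/\beta}$, so that $\omega\le u^{-10}$ outside $B_L$. We write $p_u$ for any quantity of the form $e^{-(\kappa-o(1))u^2}$. It absorbs powers of $u$, and
\[
\lambda^2\le p_u\le e^{-cu^2}\lambda,\qquad R^dp_u\le e^{-cu^2}.
\]

We also record sharper estimates, needed for Theorem \ref{thm-exact}, in the \emph{critical regime} where $\beta<d/2$ and $s\ge1/s_0$. In this regime
\begin{equation}\label{crit}
\Omega\asymp R^{d-2\beta},\qquad n\asymp R^\beta u^{-2},\qquad \min\{R,n,\Omega\}\ge e^{cu^2}.
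\end{equation}

\subsubsection{Jets, peaks and the Palm measure}

Write $\pi_z\varphi=(\varphi(z),\nabla\varphi(z))$. The vector $\pi_zf$ is standard Gaussian and independent of $\hess f(z)+f(z)\Id$. Write this matrix as $\Lambda q_z$, where $q_z$ is a standard Gaussian vector and $\Lambda$ is a fixed injective linear map. The \emph{jet} $\xi_z=(f(z),\nabla f(z),q_z)$ is then standard Gaussian. This holds even when the Hessian determines $f(z)$, as it does for the RPW. Let $e_0=(1,0,\dots,0)$, and let $[j]=1+|j-ue_0|$ for a jet value $j$.

Put $k(y)=\bE[f(y)\xi_0]$. The law $\bP_{x,j}$ of $f$ given $\xi_x=j$ is the law of
\begin{equation}\label{regress}
f+\langle k(\cdot-x),j-\xi_x\rangle .
\end{equation}
Its covariance is $K(y,z)=r(y-z)-\langle k(y-x),k(z-x)\rangle$, and we denote its Cameron-Martin space by $H_x$. By \eqref{triangle}, $K$ and its derivatives are $O(\omega(y-z))$.

By the Kac-Rice formula, the intensity of critical points with jet $j=(t,v,q)$ is
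\[
(2\pi)^{-d/2}|\det(\Lambda q-t\,\Id)|\,\gamma(dt,dq)\,\delta_0(dv),
\]
where $\gamma$ is the standard Gaussian measure. The restriction of this measure to local maxima above $u$ is $\lambda\nu$ for a probability measure $\nu$. The Palm law of the field at $x$ is $\bP^x=\int\bP_{x,j}\,\nu(dj)$.

Let $\tau_z=u(f(z)-u)$. A \emph{peak} is a critical point $z$ with $\tau_z\ge-a-1$ and $\hess f(z)\le-\Id$. Let $\CZ$ be the set of peaks, and let $\fm$ be the restriction of the above intensity to jets of peaks. The substitution $t=u+\tau/u$ gives
\begin{equation}\label{tails}
\int e^{[j]^2/8}\,d\nu\le C,\qquad \int e^{[j]^2/8}\,d\fm\le C\lambda,\qquad \frac1\lambda\int w(\tau)\,d\fm\to\int_{-a-1}^\infty w(\tau)e^{-\tau}d\tau
\end{equation}
for each bounded measurable $w$.

\subsubsection{Excluding irregular maxima}

We use the auxiliary process of \cite{TTA},
\[
X_{z,y}=\frac{f(y)-f(z)r(y-z)+\langle\nabla f(z),\nabla r(y-z)\rangle}{1-r(y-z)},\qquad y\ne z.
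\]
It is independent of $\pi_zf$ and has variance at most $\sigma_c^2$. Define
\[
N_z=\sup_{0<|y-z|\le L}\frac{f(z)+\sigma_c^{-2}X_{z,y}}{1+\sigma_c^{-2}} .
\]
We have $1-r(y)\ge c\min(1,|y|^2)$, and the numerator of $X_{z,y}$ vanishes to second order at $y=z$. So $N_z$ is a $C$-Lipschitz function of $f\in C^2(\bar B(z,L))$.

\begin{lemma}\label{lem-reg}
(i) If $z$ is a critical point with $f(z)\ge u-1$ and $N_z<u-2$, then $\hess f(z)<-\Id$, and $f(y)<f(z)$ for $0<|y-z|\le L$.

(ii) Let $W$ have diameter at most $10L$. The event $\{\sup_WN>u-4\}$ has probability at most $p_u$ under $\bP$, and at most $p_u/\lambda$ under $\bP^x$. If $|j|\le u^2$ and $\dist(x,W)\ge2L$, it has probability at most $p_u$ under $\bP_{x,j}$.
\end{lemma}

\begin{proof}
(i) Since $N_z$ is a convex combination of $f(z)$ and $\sup_yX_{z,y}$, we have $\sup_yX_{z,y}<u-2\le f(z)-1$. Both claims follow from $f(y)-f(z)=(X_{z,y}-f(z))(1-r(y-z))$.

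(ii) Under $\bP$, the variable $\sup_WN$ is the supremum of a centred Gaussian process with variance at most $1/(2\kappa)$. Its mean is at most $C\bE\|f\|_{C^2(B_{11L})}\le C\sqrt{\log u}$. By the Borell-TIS inequality, $\bP(\sup_WN>u-C')\le p_u$ for every fixed $C'$.

If $|j|,|\xi_x|\le u^2$, the correction in \eqref{regress} is $O(u^{-8})$ in $C^2$ outside $B(x,L)$. As $\bP(|\xi_x|>u^2)\le e^{-cu^4}$, this gives the claim for $\bP_{x,j}$.

Finally, $\bP^x$ has density at most $C|\xi_x|^d/\lambda$ with respect to the law of $f+\langle\nabla f(x),\nabla r(\cdot-x)\rangle$. This field is independent of $\nabla f(x)$, and is within $O(1)$ of $f$ in $C^2$ when $|\nabla f(x)|\le1$. So the $\bP^x$-probability is at most $C\lambda^{-1}\bE[|\xi_x|^d;\ \sup_WN>u-C']\le p_u/\lambda$.
\end{proof}

In particular, $0\le\lambda-\fm(\tau>0)=\lambda\,\bP^x(x\notin\CZ)\le p_u$.

\subsubsection{Moments of the peak process}

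From now on $x\in B_R$ and $|j|\le u^2$. Until the end of Section \ref{sec-score}, expectations are under $\bP_{x,j}$ unless stated otherwise. Write $W_t$ for the closed $t$-neighbourhood of a set $W$, and put
\[
U=B_R\setminus\bar B(x,3L),\qquad \bw(z)=\omega(z-x)+\sqrt{\Omega/|B_R|}.
\]
Then $\int_{B_{R+5}}\bw^2\le C_0\Omega$. On a ball of radius $O(L)$, the function $\bw$ varies by a factor at most $u^C$.

Let $z_1,\dots,z_p$, $p\le5$, be at distance at least $L$ from each other and from $x$. Let $\varrho_{z_1\dots z_p}(j_1,\dots,j_p)$ be the density of their jets with respect to the standard Gaussian measure. By the Kac-Rice formula, the $p$-point intensity of the peaks, marked by their jets, is $\varrho_{z_1\dots z_p}\fm^{\otimes p}$.

\begin{lemma}\label{lem-kr}
For such points,
\begin{align}
\int\varrho_{z_1\dots z_p}\,d\fm^{\otimes p}&\le C\lambda^p,\label{kr1}\\
\int|\varrho_z-1|\,[j_1]^2\,d\fm&\le C\lambda u^3\omega(z-x),\label{kr2}\\
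\int|\varrho_{zz'}-\varrho_z\varrho_{z'}-u^2r(z-z')|\,[j_1][j_2]\,d\fm^{\otimes2}&\le C\lambda^2u\,\omega(z-z').\label{kr3}
\end{align}
The bound \eqref{kr1} also holds under $\bP$, with no condition involving $x$.
\end{lemma}

\begin{proof}
Let $\Gamma(z-z')=O(\omega(z-z'))$ be the covariance matrix of $\xi_z$ with $\xi_{z'}$ under $\bP$. Under $\bP_{x,j}$ the jet $\xi_z$ has mean $O(u^2\omega(z-x))$ and covariance $\Id+O(\omega(z-x)^2)$. By \eqref{triangle}, its covariance with $\xi_{z'}$ is $\Gamma(z-z')+O(u^{-10}\omega(z-z'))$. Insert these in the Gaussian density and use $|j_i|\le u[j_i]$. This gives
\begin{gather*}
|\log\varrho_{z_1\dots z_p}|\le Cu^{-7}\sum_i[j_i]^2,\qquad |\log\varrho_z|\le Cu^3\omega(z-x)[j_1]^2,\\
\log\frac{\varrho_{zz'}}{\varrho_z\varrho_{z'}}=\langle j_1,\Gamma(z-z')j_2\rangle+O\big(\omega(z-z')([j_1]^2+[j_2]^2)\big).
\end{gather*}
Moreover $\langle j_1,\Gamma(z-z')j_2\rangle=u^2r(z-z')+O(u\,\omega(z-z')[j_1][j_2])$. Now exponentiate and integrate, using \eqref{tails} and $\omega\le u^{-10}$.
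\end{proof}

Let $w=\one_{(-a,0)}/(e^a-1)$. Then $\int we^{-\tau}d\tau=1$ and $\int w^2e^{-\tau}d\tau=1/(e^a-1)$.

\begin{lemma}\label{lem-var}
(i) If $W\subset U_2$ and $|\phi(z,j_1)|\le C\bw(z)[j_1]$, then
\[
\Var\sum_{z\in\CZ\cap W}\phi(z,\xi_z)\le C\lambda\int_W\bw^2+p_u\Omega .
\]
(ii) If $|g|\le C\bw$, then
\[
\Var\Big(\sum_{z\in\CZ\cap U}g(z)w(\tau_z)-\lambda u\int_Ugf\Big)\le\frac\lambda{e^a-1}\int_Ug^2+o(\lambda\Omega).
\]
\end{lemma}

\begin{proof}
First consider pairs of distinct peaks at distance less than $L$. By Lemma \ref{lem-reg}(i), one of the two has $N_z\ge u-2$. A peak has no other critical point within distance $c/(1+\|f\|_{C^3})$, the norm being taken locally. Hence the number of peaks in a ball of radius $2L$, and their jets, have moments of every order bounded by powers of $u$. Cover $U_2$ by balls of radius $L$, and apply H\"older's inequality and Lemma \ref{lem-reg}(ii). It follows that close pairs contribute at most $p_u\Omega$ to the second moment. Their contribution to the squared mean is at most $u^C\lambda^2\Omega\le p_u\Omega$.

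Up to this error, the variance in (i) equals
\[
\int_W\!\int\phi^2\varrho_z\,d\fm\,dz+\iint_{\substack{z,z'\in W\\|z-z'|\ge L}}\int\phi(z,j_1)\phi(z',j_2)(\varrho_{zz'}-\varrho_z\varrho_{z'})\,d\fm^{\otimes2}dz\,dz'.
\]
Schur's test and \eqref{basic} give
\begin{equation}\label{schur}
\lambda^2u^2\iint_{W^2}\bw(z)\bw(z')\omega(z-z')\,dz\,dz'\le C\lambda\int_W\bw^2 .
\end{equation}
So (i) follows from Lemma \ref{lem-kr}.

For (ii), let $M=\lambda^2u^2\iint_{U^2}g(y)g(z)r(y-z)$. The same formula, with \eqref{tails} and \eqref{schur}, shows that the sum has variance $\lambda(e^a-1)^{-1}\int_Ug^2+M+o(\lambda\Omega)$. For $y,z\in U$, Gaussian regression and \eqref{triangle} give
\begin{gather*}
K(y,z)=r(y-z)+o(\omega(y-z)),\\
\bE[f(y)\mid\xi_z=j_1]-\bE f(y)=u\,r(y-z)+O(\omega(y-z)[j_1]).
\end{gather*}
By the first line, $\lambda u\int_Ugf$ has variance $M+o(\lambda\Omega)$. By the second line and the Kac-Rice formula, its covariance with the sum is also $M+o(\lambda\Omega)$. The terms $M$ cancel.
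\end{proof}

\subsubsection{A cut-off}

Let $\theta(t)=\min\{1,(1-t)_+\}$. For $W=B_R$ or $W=U$, define
\begin{gather*}
\psi_z=\theta(\dist(z,W)-1)\,\theta(-\tau_z-a),\qquad Q_W=\sum_{z\ne z'\in\CZ}\psi_z\psi_{z'}\,\omega(z-z')^2,\\
\Theta_W=\theta\Big(\sup_{W_3}N-u+3\Big)\,\theta(uQ_W-1).
\end{gather*}
The functional $\Theta_W$ vanishes outside the set $\CG=\{\sup_{W_3}N<u-2\}$, which is open in $C^2$. By Lemma \ref{lem-reg}(i), on $\CG$ the peaks in $W_3$ are $L$-separated, and every point of $\eta\cap W$ is a peak. By the implicit function theorem, these peaks depend differentiably on $f$. Their derivatives in a direction $\varphi$ are
\begin{equation}\label{move}
\partial_\varphi(f(z))=\varphi(z),\qquad \partial_\varphi z=-(\hess f(z))^{-1}\nabla\varphi(z),\qquad\text{with }\|(\hess f(z))^{-1}\|\le1 .
\end{equation}
A peak can enter or leave the sum $Q_W$ only where its weight vanishes. So, for fixed $R$ and $u$, $\Theta_W$ is a Lipschitz function of $f\in C^2$. The same argument applies to the products of $\Theta_U$ with the functions of peaks introduced below.

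On $\{\Theta_W>0\}$, consider the peaks $z\in W_1$ with $\tau_z\ge-a$. They have $\psi_z=1$, and $Q_W\le2/u$. The Gram matrix of the functionals $\pi_z$ at these points therefore has the form
\begin{equation}\label{gram}
\Id+\sE,\qquad\|\sE\|\le Cu^{-1/2}.
\end{equation}
This holds for the kernel $r$ when $W=B_R$, and for the kernel $K$ when $W=U$.

In particular the gradients at such a tuple of points are jointly non-degenerate. By the Kac-Rice formula, the tuple almost surely avoids any given Lebesgue-null set. We can therefore define functions $G,G_j\ge0$ by
\begin{equation}\label{defG}
G^2\,\Pi=\text{law of $\eta$ under }\Theta_{B_R}^2\bP,\qquad G_j^2\,\Pi=\text{law of $\eta\cap U$ under }\Theta_U^2\bP_{x,j}.
\end{equation}
Both measures have mass at most one.

Write $\Theta=\Theta_U$ and $Y=\sum_{z\in\CZ\cap U_2}\bw(z)^2$. Let $\sD$ be the derivative along $H_x$.

\begin{lemma}\label{lem-cut}
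Both $\bP(\Theta_{B_R}<1)$ and $\bP_{x,j}(\Theta<1)$ are at most $e^{-cu^2}+Cs^2u^{-3}$. If $\varphi$ is deterministic and its derivatives of order $0,1,2$ are $O(\bw)$, then
\[
\bE Y+\bE[\|\sD\Theta\|^2Y]+\bE|\partial_\varphi\Theta|^2\le C\lambda\Omega .
\]
\end{lemma}

\begin{proof}
Let $Q^*=\one_\CG\sum_{z\ne z'\in\CZ\cap W_2}\omega(z-z')^2$. By \eqref{kr1}, $\bE Q^*\le C\lambda n\Omega=Cs^2u^{-4}$. The first claim follows from Markov's inequality, Lemma \ref{lem-reg}(ii) and $R^dp_u\le e^{-cu^2}$.

Now let $W=U$. By \eqref{kr1}, $\bE Y\le C\lambda\Omega$. Expand $Y(Q^*)^2$ as a sum over one marked point and two pairs, apply \eqref{kr1}, and integrate out the pairs in turn. A pair with two new points contributes at most $C\lambda n\Omega\le Cu^{-4}$. A pair with one new point contributes at most $Cu^{-10}\lambda\int\omega\le Cu^{-12}$, by \eqref{basic}. A pair with no new point contributes at most $u^{-20}$. Hence
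\[
\bE[Y(Q^*)^2]\le Cu^{-8}\lambda\Omega .
\]
By \eqref{move}, on $\CG$ we have $\|\sD\Theta\|\le C(1+u^2Q^*)$ and $|\partial_\varphi Q_U|\le Cu\sqrt Y\,Q^*$.

It remains to differentiate the first factor of $\Theta$ in the direction $\varphi$. This derivative is at most $u^C\sup\{\bw(z):z\in U_3,\ N_z>u-4\}$. Its second moment is at most $p_u\Omega$, by Lemma \ref{lem-reg}(ii) and a covering by balls of radius $L$.
\end{proof}

\subsubsection{The score of a shift}\label{sec-score}

Let $e$ be a unit vector in jet space. By \eqref{regress}, moving $j$ in the direction $e$ shifts the field in the direction $h=\langle k(\cdot-x),e\rangle$. This function is not in $H_x$. Define
\[
A_x\varphi=\lambda u^2\int_UK(\cdot,z)\varphi(z)\,dz\in H_x .
\]
As an operator on $L^2(U)$, $A_x$ is non-negative. So there is a unique function $g$ on $\bR^d$ with
\[
h=g+A_xg,
\]
and $\int_Ug^2\le\int_Uh^2\le C_0\Omega$. By the Cauchy-Schwarz inequality, the derivatives of $A_xg$ of order $0,1,2$ are bounded by $C_0\lambda u^2\Omega=C_0s\sqrt{\Omega/|B_R|}$. Thus $h$, $g$, $A_xg$ and their first two derivatives are $O(\bw)$. We write $I_1(g\one_U)=\sum_{z\in\eta\cap U}g(z)-\lambda\int_Ug$.

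\begin{proposition}\label{prop-score}
Let $j=j_0+te$ run over a segment in $\{|j|\le u^2\}$. For almost every $t$ there is a random variable $S$ such that, for all bounded measurable $F$, the function $t\mapsto\bE_{x,j}[\Theta^2F(\eta\cap U)]$ is an indefinite integral of $\bE_{x,j}[\Theta SF(\eta\cap U)]$. It satisfies
\begin{equation}\label{fisher}
\|S\|_2\le Cu\sqrt{\lambda\Omega}.
\end{equation}
In the critical regime, moreover,
\begin{equation}\label{lan}
\|S-u\Theta I_1(g\one_U)\|_2\le(C_0e^{-a/2}+o(1))\,u\sqrt{\lambda\Omega},\qquad \|\Theta I_1(g\one_U)\|_2\le C_0\sqrt{\lambda\Omega}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: imitating $g$ at the maxima.} Let $\chi=0$ on $(-\infty,-a]$, let $\chi=1$ on $[0,\infty)$, and let $\chi(\tau)=(e^{\tau+a}-1)/(e^a-1)$ in between. This choice gives
\begin{equation}\label{chi}
\chi-\chi'=\one_{(0,\infty)}-w\quad\text{almost everywhere.}
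\end{equation}
Put $\zeta(z)=\theta(\dist(z,U))$ and $\chi_z=\zeta(z)\chi(\tau_z)$.

Work on $\{\Theta>0\}$, and index vectors by the peaks in \eqref{gram}. Let $\pi=(\pi_z)_z$, regarded as a map on $H_x$, so that $\pi\pi^*=\Id+\sE$. Let $\sX$ be the block diagonal matrix with blocks $\chi_z\Id$, and let $\mathbf g=(\pi_zg)_z$. Define
\[
\mathbf c=(\Id+\sX\sE)^{-1}\sX\mathbf g,\qquad V=\pi^*\mathbf c,\qquad V_0=\pi^*\sX\mathbf g .
\]
Then $\|V\|^2+\|V_0\|^2\le CY$ and $\mathbf c=\sX(\mathbf g-\sE\mathbf c)$. If $\chi_z=0$ then $\mathbf c_z=0$, so $V$ is continuous when a peak enters or leaves the index set. If $\chi_z=1$ then $\pi_zV=(\mathbf c+\sE\mathbf c)_z=\pi_zg$. Hence $\tilde V=A_xg+V\in H_x$ satisfies
\begin{equation}\label{match}
\pi_z\tilde V=\pi_zh\qquad\text{for all }z\in\eta\cap U .
\end{equation}

\textbf{Step 2: integration by parts.} First let $F$ be a $C^1_b$ function of finitely many sums $\sum_{z\in\eta}\phi_i(z,f(z))$, with $\phi_i\in C_c^\infty(U\times(u,\infty))$. By \eqref{move} and \eqref{match}, $\partial_hF=\partial_{\tilde V}F$ on $\{\Theta>0\}$. The functionals $\Theta$, $\Theta F$ and $\Theta\tilde V$ are bounded and Lipschitz. So, for almost every $t$,
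\[
\frac d{dt}\bE[\Theta^2F]=\bE\big[2\Theta F\,\partial_h\Theta+\partial_{\Theta\tilde V}(\Theta F)-\Theta F\,\partial_{\tilde V}\Theta\big]=\bE[\Theta SF],
\]
where
\[
S=\sD^*(\Theta\tilde V)+2\partial_h\Theta-\partial_{\tilde V}\Theta .
\]
Once \eqref{fisher} is proved, the monotone class theorem extends the integrated identity to all bounded measurable functions of the points of $\eta\cap U$ and their heights.

\textbf{Step 3: replacing $V$ by $V_0$.} We claim that $\|\sD(V-V_0)\|_{HS}^2\le CuY$. Both vectors depend on $f$ only through the positions $z$ and heights $t_z=f(z)$ of the peaks. By \eqref{move} and \eqref{gram}, the derivative of these parameters along $H_x$ has operator norm at most $2$. So it suffices to sum the squared norms of the partial derivatives in these parameters. For any of them,
\[
\partial\mathbf c=(\Id+\sX\sE)^{-1}\big((\partial\sX)(\mathbf g-\sE\mathbf c)+\sX\,\partial\mathbf g-\sX(\partial\sE)\mathbf c\big).
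\]
Only $\chi_z$ depends on $t_z$, and its derivative is $O(u)$. Therefore
\[
\|\partial_{t_z}(V-V_0)\|\le Cu\big(\|\sE\||\mathbf g_z|+|(\sE\mathbf c)_z|\big).
\]
The squares sum to at most $Cu^2\|\sE\|^2Y\le CuY$.

For a coordinate of $z$, the matrix $\partial\sE$ is supported on the row and column of $z$, with blocks $O(\omega(z-z'))$. The derivatives of $\chi_z$ and $\pi_z^*$ are $O(1)$. Therefore
\[
\|\partial V\|^2+\|\partial V_0\|^2\le C\Big(\bw(z)^2+|\mathbf c_z|^2+|(\sE\mathbf c)_z|^2+|\mathbf c|^2\sum_{z'\ne z}\omega(z-z')^2\Big).
\]
These terms sum to at most $CY$, which proves the claim.

By \eqref{skor} and Lemma \ref{lem-cut}, it follows that
\begin{equation}\label{S1}
\|S-\sD^*(\Theta(A_xg+V_0))\|_2\le C\sqrt{u\lambda\Omega}.
\end{equation}

\textbf{Step 4: the main term.} Let $\bar f=f-\bE f$. By \eqref{div},
\begin{gather*}
\sD^*(\Theta(A_xg+V_0))=\Theta T-\partial_{A_xg+V_0}\Theta,\\
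T=\lambda u^2\int_Ug\bar f+\sum_z\chi_z\langle\pi_zg,\pi_z\bar f\rangle-\tr\sD V_0 .
\end{gather*}
The term $\partial_{A_xg+V_0}\Theta$ has $L^2$ norm $O(\sqrt{\lambda\Omega})$, by Lemma \ref{lem-cut}.

At a peak, $\pi_z\bar f=(u,0)+O([\xi_z])$. Since $V_0=\sum_z\chi_z\pi_z^*\pi_zg$, the trace is a sum over peaks, which we compute from \eqref{move}. The height of $z$ contributes $u\zeta(z)\chi'(\tau_z)g(z)+O(\bw(z))$, because $\pi_z\pi_z^*=\Id+O(u^{-20})$. Its position contributes $O(\bw(z))$. All these terms are functions of $(z,\xi_z)$ alone. By \eqref{chi},
\begin{equation}\label{T}
\begin{split}
T=uX&-u\Big(\sum_{z\in\CZ\cap U}g(z)w(\tau_z)-\lambda u\int_Ug\bar f\Big)\\
&+u\sum_{z\in\CZ\cap(U_1\setminus U)}\zeta(z)g(z)(\chi-\chi')(\tau_z)+\sum_{z\in\CZ\cap U_1}\phi(z,\xi_z),
\end{split}
\end{equation}
where $X=\sum_{z\in\CZ\cap U,\,\tau_z>0}g(z)$ and $|\phi(z,j_1)|\le C\bw(z)[j_1]$. We use \eqref{T} to define $T$ on $\{\Theta=0\}$ as well.

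Lemma \ref{lem-var} gives $\Var T\le Cu^2\lambda\Omega$. A divergence has mean zero, so $\bE[\Theta T]=O(\sqrt{\lambda\Omega})$. Since $\|1-\Theta\|_2\to0$ and
\[
\bE\Theta\;\bE T=\bE[\Theta T]+\bE[(1-\Theta)(T-\bE T)],
\]
we get $\bE T=o(u\sqrt{\lambda\Omega})$. With \eqref{S1}, this proves \eqref{fisher}.

In the critical regime $\int_{U_1\setminus U}\bw^2=o(\Omega)$. Indeed, this set has volume $o(R^d)$, and $|z|^{-2\beta}$ is locally integrable. So Lemma \ref{lem-var} gives
\[
\Var(T-uX)\le(C_0e^{-a}+o(1))u^2\lambda\Omega .
\]
It also gives $\Var X\le C_0\lambda\Omega$, because $X$ does not depend on $a$. Finally, by \eqref{kr2}, \eqref{basic} and \eqref{crit},
\[
\Big|\bE X-\lambda\int_Ug\Big|\le C\lambda u^3\Omega+p_u\sqrt{|B_R|\Omega}\le C\,\frac{u+R^dp_u}{\sqrt n}\sqrt{\lambda\Omega}=o(\sqrt{\lambda\Omega}).
\]
On $\{\Theta>0\}$ we have $X-\lambda\int_Ug=I_1(g\one_U)$, and \eqref{lan} follows.
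\end{proof}

\subsubsection{Collecting the estimates}

From here on, $\|\cdot\|$ is the norm of $L^2(\Pi)$. In Proposition \ref{prop-score}, let $\varsigma_j$ be the density of the signed measure $F\mapsto\bE_{x,j}[\Theta SF]$ with respect to $G_j^2\Pi$. By the Cauchy-Schwarz inequality,
\[
\|\varsigma_jG_j\|\le\|S\|_2,\qquad \|(\varsigma_j-uI_1(g\one_U))G_j\|\le\|S-u\Theta I_1(g\one_U)\|_2 .
\]
The proposition says that $\partial_tG_j^2=\varsigma_jG_j^2$ in the integrated sense. Apply the chain rule to $(G_j^2+\delta)^{1/2}$ and let $\delta\to0$. This gives
\begin{equation}\label{path}
G_{j_0+te}-G_{j_0}=\frac12\int_0^t\varsigma_{j_0+t'e}\,G_{j_0+t'e}\,dt' .
\end{equation}
By \eqref{fisher} and \eqref{basic}, for $|j|,|j'|\le u^2$,
\begin{equation}\label{lip}
\|G_j-G_{j'}\|\le\frac{Cs}{u\sqrt n}\,|j-j'| .
\end{equation}

\begin{lemma}\label{lem-palm}
For almost every $x\in B_R$,
\[
\|G(\cdot+\delta_x)-G_{ue_0}\|^2+\|G-G_0\|^2\le\frac{Cs^2u^{-2}+e^{-cu^2}}n .
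\]
\end{lemma}

\begin{proof}
By the Mecke equation and the definition of $\bP^x$, the measure $G(\cdot+\delta_x)^2\Pi$ is the law of $\eta-\delta_x$ under $\Theta_{B_R}^2\bP^x$.

Let $\mathcal B$ be the event that $B(x,4L)$ contains a point with $N_z>u-4$ or a peak other than $x$. Under both $\bP$ and $\bP^x$, its probability is at most
\[
p_u/\lambda+C\lambda L^d+e^{-cu^4}\le e^{-cu^2}/n .
\]
For $\bP^x$, peaks within distance $L$ of $x$ are handled by Lemma \ref{lem-reg}, the other peaks by \eqref{kr1}, and the values $|j|>u^2$ by \eqref{tails}.

Outside $\mathcal B$, the points of $\eta$ other than $x$ are those of $\eta\cap U$, and the first factors of $\Theta_{B_R}$ and $\Theta_U$ agree. Under $\bP$ the second factors agree as well. Under $\bP^x$ the point $x$ adds at most $2Y$ to $Q_U$, so $(\Theta_{B_R}-\Theta_U)^2\le\min(1,2uY)$. For $|j|\le u^2$ this has $\bP_{x,j}$-mean at most $Cu\lambda\Omega=Cs^2u^{-3}/n$.

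The squared Hellinger distance $\int(\sqrt{d\mu}-\sqrt{d\mu'})^2$ between finite measures is jointly convex, is at most $|\mu-\mu'|$ of the whole space, and decreases under measurable maps. Up to the permitted error, we may therefore replace $G(\cdot+\delta_x)^2$ by $\int_{|j|\le u^2}G_j^2\,\nu(dj)$. Likewise we may replace $G^2$ by the same integral against the standard Gaussian measure. Now use convexity and \eqref{lip}. Both $\int|j-ue_0|^2d\nu$ and the Gaussian mean of $|j|^2$ are bounded, so the lemma follows.
\end{proof}

Let $D_xG=G(\cdot+\delta_x)-G$. Lemma \ref{lem-palm} and \eqref{lip} give
\[
\CE(G):=\int_{B_R}\|D_xG\|^2\lambda\,dx\le Cs^2+e^{-cu^2}.
\]
By Lemma \ref{lem-cut}, $1-\|G\|^2$ obeys the same bound. Let $m_G=\int G\,d\Pi\in[0,1]$. The Poincar\'e inequality gives
\[
\|G-1\|^2\le2(1-m_G^2)\le2(1-\|G\|^2)+2\CE(G).
\]
The measure $\mathcal L(\eta)-G^2\Pi$ is non-negative and has mass $1-\|G\|^2$. Hence
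\[
\sd(R,u)\le1-\|G\|^2+\|G-1\|\le Cs+e^{-cu^2}.
\]
This proves Theorem \ref{thm-rate} for $s\le1$. For $s>1$ it is trivial. \qed

\subsection{Proof of Theorem \ref{thm-exact}}

It is enough to treat sequences $(R,u)$ with $u\to\infty$, and we may pass to subsequences. Until Section \ref{sec-end} we work in the critical regime. We use the notation $I_m,P_m,T_m,\|\cdot\|_*$ of Appendix \ref{app-poisson}.

\subsubsection{An equation for the likelihood ratio}

Let $B=A(1+A)^{-1}$, with eigenvalues $\mathsf b_i=a_i/(1+a_i)$. Since $\|A\|_{HS}\le C_0$, the sum $\sum\mathsf b_i^2$ is bounded and $\max\mathsf b_i$ stays away from $1$. The kernel of $B$ with respect to $\lambda\,dy$ is
\[
b(x,\cdot)=b_x=u^2(1+A)^{-1}r(\cdot-x).
\]
The argument that bounded $g$ shows $|b(x,y)|\le C_0u^2\omega(x-y)$ on $B_R^2$. We used here that $\sqrt{\Omega/|B_R|}\asymp R^{-\beta}$.

Call a sequence $\Phi\in L^2(\Pi)$ an \emph{approximate solution} if $\|\Phi\|+\CE(\Phi)$ is bounded and, for every $m\ge0$,
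\begin{equation}\label{approx}
\int_{B_R}\big\|P_mD_x\Phi-\tfrac12T_m(b_x)\Phi\big\|^2\lambda\,dx\to0 .
\end{equation}
This is the equation $D_x\Phi=\frac12I_1(b_x)\Phi$, read in each chaos. By \eqref{T2}, we may replace $b$ in \eqref{approx} by any kernel $b'$ with $\|b-b'\|_*\to0$.

\begin{lemma}\label{lem-G}
If $a\to\infty$ slowly enough, then $G$ is an approximate solution and $\|G\|\to1$.
\end{lemma}

\begin{proof}
Take $e=e_0$, so that $h=r(\cdot-x)$. Put $b'_x=u^2g\one_U$ and $\tilde G_x=u^{-1}\int_0^uG_{te_0}\,dt$. For fixed $a$, we combine \eqref{lan}, \eqref{path}, \eqref{lip} and Lemmas \ref{lem-cut} and \ref{lem-palm}. Uniformly for almost every $x$,
\begin{gather*}
\|D_xG-\tfrac12I_1(b'_x)\tilde G_x\|\le(C_0e^{-a/2}+o(1))n^{-1/2},\qquad\|D_xG\|\le C_0n^{-1/2},\\
\|\tilde G_x-G\|\to0,\qquad\|G\|\to1 .
\end{gather*}
If $a\to\infty$ slowly enough, the first bound becomes $o(n^{-1/2})$ and the others persist.

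The kernel $b'$ does not depend on $a$. Both $\|b'_x\|_\infty$ and $\lambda\int(b'_x)^2$ tend to zero uniformly in $x$. Also $\|\tilde G_x-G\|\le C_0n^{-1/2}$, by \eqref{lan}, \eqref{path} and Lemma \ref{lem-palm}. So \eqref{T1} shows that $T_m(b'_x)(\tilde G_x-G)$ has norm $o(n^{-1/2})$. This proves \eqref{approx} with $b'$ in place of $b$.

It remains to show that $\|b-b'\|_*\to0$. Extend $A_x$ by zero from $L^2(U)$ to $L^2(B_R)$. Then
\[
\|A-A_x\|_{HS}\le C_0\lambda u^2\big(\Omega+\sqrt{L^d\Omega}\big)\to0,\qquad \int_{B_R\setminus U}h^2\le C_0L^d=o(\Omega).
\]
By the resolvent identity, $\int(b_x-b'_x)^2=o(u^4\Omega)$ uniformly in $x$. Hence $\lambda^2\iint(b-b')^2=o(s^2)$. Both kernels are $O(u^2\omega(x-y))$, so the second term of $\|b-b'\|_*^2$ is $O(1/n)$.
\end{proof}

\begin{lemma}\label{lem-unique}
An approximate solution with mean zero tends to zero in $L^2(\Pi)$.
\end{lemma}

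\begin{proof}
We show by induction that $\|P_m\Phi\|\to0$. For $m=0$ this is the hypothesis. Suppose it holds up to $m$. By \eqref{T2}, the components $P_{m-1}\Phi$ and $P_m\Phi$ contribute $o(1)$ to \eqref{approx}. By \eqref{Tdef}, what remains is
\[
\int\Big\|D_xP_{m+1}\Phi-\frac12\int b(x,y)D_yP_{m+1}\Phi\,\lambda\,dy\Big\|^2\lambda\,dx\to0 .
\]
Since $0\le B\le1$, the left side is at least $\frac14\CE(P_{m+1}\Phi)=\frac{m+1}4\|P_{m+1}\Phi\|^2$. This completes the induction. The lemma follows because $\sum_{i>m}\|P_i\Phi\|^2\le\CE(\Phi)/m$.
\end{proof}

\subsubsection{An explicit solution}

Let $\Xi_G=\frac12\sum_i\mathsf b_i(Z_i^2-1)$, with independent standard Gaussians $Z_i$. The density of $\bigotimes\mathcal N(0,1+a_i)$ with respect to $\bigotimes\mathcal N(0,1)$ is $e^{\Xi_G}/\bE e^{\Xi_G}$. The bounds on the $\mathsf b_i$ give $\delta>0$ such that $\bE e^{t\Xi_G}$ is bounded for $|t|\le1+\delta$. Along a subsequence, $\Xi_G$ therefore converges in law to a variable $\Xi_\infty$ that is determined by its moments, and
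\begin{equation}\label{limitG}
\sd_G(R,u)\to\tfrac12\bE\big|e^{\Xi_\infty}/\bE e^{\Xi_\infty}-1\big| .
\end{equation}

Let $\hat b(x,y)=b(x,y)\one_{|x-y|\ge R/u}$. By \eqref{crit},
\[
|\hat b|\le C_0u^\beta/n,\qquad\lambda\int\hat b_x^2\le C_0/n,\qquad\|b-\hat b\|_*^2\le C_0(u^{2\beta-d}+1/n)\to0 .
\]
Let $\Xi=\frac12I_2(\hat b)$, so that $D_x\Xi=I_1(\hat b_x)$. In the diagram formula for the $p$-th moment of $\Xi$ under $\Pi$, the pairings give the $p$-th moment of the corresponding Gaussian double integral. This differs from $\bE\Xi_G^p$ by $o(1)$, because $\hat b-b\to0$ in $L^2$ and all moments on a Gaussian chaos are comparable. Every other partition has at most $p-1$ blocks, and contributes at most $n^{p-1}(C_0u^\beta/n)^p\to0$. Hence $\Xi\to\Xi_\infty$ in law. The same formula gives
\begin{equation}\label{Lp}
\|I_1(\hat b_x)\|_{L^p(\Pi)}\le C_pn^{-1/2}\qquad\text{for all }p<\infty .
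\end{equation}

For $M>0$, choose a smooth function $\Psi$, bounded together with its first two derivatives, such that $\Psi(t)=e^{t/2}$ for $t\le M$ and $0\le\Psi(t),\Psi'(t)\le e^{t/2}$ for all $t$. Let $\hat G=\Psi(\Xi)$. By Taylor's formula,
\[
D_x\hat G=\Psi'(\Xi)I_1(\hat b_x)+O_M\big(I_1(\hat b_x)^2\big).
\]
H\"older's inequality, \eqref{Lp} and the convergence of $\Xi$ now give
\[
\limsup\int\big\|D_x\hat G-\tfrac12I_1(\hat b_x)\hat G\big\|^2\lambda\,dx\le C_0\,\bE\big[e^{(1+\delta)\Xi_\infty};\ \Xi_\infty>M\big]^{1/(1+\delta)} .
\]
They also bound $\limsup\CE(\hat G)$ and $\limsup\|\hat G^2\|_{L^{1+\delta}}$ independently of $M$. Let $M\to\infty$ slowly. Then $\hat G$ is an approximate solution, and $\hat G^2$ is uniformly integrable and converges in law to $e^{\Xi_\infty}$.

\subsubsection{Conclusion}\label{sec-end}

The numbers $\rho=\int G\,d\Pi\big/\int\hat G\,d\Pi$ are bounded. So $G-\rho\hat G$ is an approximate solution with mean zero, and it tends to zero by Lemma \ref{lem-unique}. Since $\|G\|\to1$, we get $\rho^2\to1/\bE e^{\Xi_\infty}$. The measure $\mathcal L(\eta)-G^2\Pi$ has mass $o(1)$, so
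\[
\sd(R,u)=\tfrac12\int|\rho^2\hat G^2-1|\,d\Pi+o(1)\to\tfrac12\bE\big|e^{\Xi_\infty}/\bE e^{\Xi_\infty}-1\big| .
\]
By \eqref{limitG}, this proves the theorem in the critical regime.

For the other cases, the Hellinger affinity of the two Gaussian measures is $\mathcal A^{-1/4}$, where
\[
\mathcal A=\prod_i\Big(1+\frac{a_i^2}{4(1+a_i)}\Big),\qquad 1+\frac{\|A\|_{HS}^2}{4(1+\|A\|_{HS})}\le\mathcal A\le e^{\|A\|_{HS}^2/4}.
\]
Thus $\sd_G\to0$ exactly when $\|A\|_{HS}\to0$, and $\sd_G\to1$ exactly when $\|A\|_{HS}\to\infty$.

We may assume that $s$ converges in $[0,\infty]$. If $s\to0$, both distances tend to zero, by Theorem \ref{thm-rate} and $\|A\|_{HS}\le Cs$. This covers $\beta\ge d/2$, where $s^2\le R^dp_u$. Otherwise $\beta<d/2$, and condition 3 gives $\|A\|_{HS}\asymp s$. A finite positive limit is the critical regime.

Finally let $s\to\infty$, so that $\sd_G\to1$. For fixed $s_0$, choose $R'<R$ at which $s$ equals $s_0$. Then $\sd(R,u)\ge\sd(R',u)=\sd_G(R',u)+o(1)$. Letting $s_0\to\infty$ gives $\sd(R,u)\to1$. \qed

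\subsection{Proofs of Theorem \ref{thm-pairs} and Corollary \ref{cor-threshold}}

Here $\kappa<1$. By monotonicity in $R$, we may assume $\kappa+\ep<1$ and $R^d=e^{(\kappa+\ep)u^2}$. For fixed $\ell$, the Poisson process has two points within distance $\ell$ with probability $O(\lambda^2R^d)\to0$. We show that $\eta$ has such a pair with probability tending to one.

\begin{lemma}\label{lem-shape}
There are a finite linear combination $X$ of values of $f$ and its derivatives, with $\Var X<2\kappa+\ep$, and disjoint bounded open sets $O_1,O_2$, such that $\varphi(y)=\bE[f(y)X]$ satisfies
\[
\sup_{O_i}\varphi>1\ge\sup_{\partial O_i}\varphi,\qquad i=1,2 .
\]
\end{lemma}

\begin{proof}
For a unit vector $e\in\bR^d$, let $X_e=\partial_e^2f(0)+f(0)=\lim_{t\to0}X_{0,te}$. Let $\sigma_0^2=\max_e\Var X_e\le\sigma_c^2$. We try $X=f(0)+tZ$, where $Z$ has variance one and is independent of $\pi_0f$, and $t$ is slightly larger than $1/\sigma_c$. Then $\Var X=1+t^2<2\kappa+\ep$, and $\varphi$ vanishes at infinity. Also $\varphi(0)=1$, $\nabla\varphi(0)=0$ and
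\[
\varphi(y)-1=(1-r(y))\big(t\,\bE[ZX_{0,y}]-1\big),\qquad\partial_e^2\varphi(0)=t\,\bE[ZX_e]-1 .
\]

Suppose $\sigma_0<\sigma_c$. Take $t\sigma_0<1$, choose $y$ with $t^2\Var X_{0,y}>1$, and let $Z$ be a positive multiple of $X_{0,y}$. Then $0$ is a strict local maximum of $\varphi$, and $\varphi(y)>1$. Take for $O_1$ a small ball about $0$, and for $O_2$ a large annulus around it. On their boundaries $\varphi<1$. It remains to multiply $X$ by a constant slightly larger than one.

Suppose $\sigma_0=\sigma_c$, attained at $e$, and let $Z=X_e/\sigma_c$. First take $t=1/\sigma_c$. By condition 4 the Cauchy-Schwarz inequality $\bE[ZX_{0,y}]\le\sigma_c$ is strict, so $\varphi<1$ away from $0$. For $e'\perp e$ we have $X_{e'}\ne X_e$. Otherwise the spectral measure would be carried by the two hyperplanes $(e\pm e')^\perp$, and $r$ would not tend to zero along one of their normals. So $\hess\varphi(0)$ is negative definite on $e^\perp$.

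Now increase $t$ slightly. We still have $\varphi\le1$ on $\partial B_1$ and on $B_1\cap e^\perp$, while $\partial_e^2\varphi(0)>0$. Take for $O_1,O_2$ the two components of $B_1\setminus e^\perp$.
\end{proof}

For $y\in L\mathbb Z^d\cap B_{R/2}$, let $X^y$ be the translate of $X$ by $y$, and let $E_y=\{u\le X^y/\Var X\le u+1\}$. Then $\bP(E_y)=e^{-(\Var X/2+o(1))u^2}$, so the expected number of these events tends to infinity. For $y\ne y'$ the correlation of $X^y$ and $X^{y'}$ is $O(u^{-10})$. Hence $\bP(E_y\cap E_{y'})=(1+o(1))\bP(E_y)^2$ uniformly. By Chebyshev's inequality, the number of events that occur, divided by its mean, tends to one in probability.

The field $f(y+\cdot)-X^y\varphi/\Var X$ is independent of $X^y$, and its law does not depend on $u$ or $y$. Its supremum norm on $\overline{O_1\cup O_2}$ exceeds $\sqrt u$ with probability $o(1)$. By Markov's inequality, this happens for only a vanishing fraction of the $y$ for which $E_y$ occurs. So, with probability tending to one, some $y$ satisfies $f(y+\cdot)=u\varphi+O(\sqrt u)$ on $\overline{O_1\cup O_2}$. Then each of $y+O_1$ and $y+O_2$ contains a point of $\eta$. This proves Theorem \ref{thm-pairs}. \qed

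\medskip
For Corollary \ref{cor-threshold}, note that $R^d=e^{u^2/(2\alpha)}$ and $1/(2\kappa)=\sigma_c^2/(1+\sigma_c^2)>1/2$. Also
\[
s=R^{\,d\max\{1/2,\,1-\beta/d\}-\alpha d+o(1)} .
\]
If $\alpha>\alpha_*$, apply Theorem \ref{thm-rate}. If $\alpha<1/(2\kappa)$, apply Theorem \ref{thm-pairs}. If $1/(2\kappa)\le\alpha<1-\beta/d$, decrease $R$, keeping $u$ fixed, so that $\alpha$ lies strictly between these two values. Then $\|A\|_{HS}\asymp s\to\infty$ and Theorem \ref{thm-exact} applies. The values of $\alpha_*$ in the examples follow from Appendix \ref{app-ex}. \qed

\subsection{Proof of Theorem \ref{thm-rpw}}

The field $f(\sqrt2\,\cdot)$ satisfies Assumptions \ref{ass}, with $\kappa>3/4$ by Appendix \ref{app-ex}. Dilating the field and the ball together changes neither $\sd$ nor the spectrum of $A$. In the original coordinates $\lambda\sim\frac12(2\pi)^{-3/2}ue^{-u^2/2}$.

We have $J_0(t)^2=(1+\sin2t)/(\pi t)+O(t^{-2})$ and $\iint_{B_1^2}|x-y|^{-1}dx\,dy=16\pi/3$. Hence, as $R,u\to\infty$,
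\[
\|A\|_{HS}^2\sim\frac{16}3\lambda^2u^4R^3\sim\frac{R^3u^6e^{-u^2}}{6\pi^3}.
\]
Both expressions compared in the theorem are non-decreasing in $R$ and take values in $[0,1]$. It is therefore enough to treat sequences with $\|A\|_{HS}\to v\in(0,\infty)$. For these, $R^2=e^{(2/3+o(1))u^2}$, so Theorem \ref{thm-exact} applies.

For $\phi\in L^2(B_R)$ we have $\int_{\mathbb S^1}|\hat\phi|^2\le CR\|\phi\|_2^2$. To see this, split the circle into four arcs, each a Lipschitz graph over a coordinate axis. Use Plancherel's theorem in that coordinate and the Cauchy-Schwarz inequality in the other. The spectral measure of $f$ is uniform on $\mathbb S^1$, so
\[
\max_ia_i\le C\lambda u^2R=O(R^{-1/2}).
\]
By Lindeberg's theorem, $\Xi_\infty$ is a centred Gaussian variable with variance $\sigma^2=v^2/2$. The limit in \eqref{limitG} is then the distance between $\mathcal N(0,1)$ and $\mathcal N(\sigma,1)$. This equals $\erf(\sigma/\sqrt8)=\erf(v/4)$, as claimed. \qed

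\appendix

\section{Gaussian tools}\label{app-gauss}

\textbf{Kac-Rice formula} \cite[Chapter 6]{AW}. Consider an open set of $p$-tuples on which $(\nabla f(z_1),\dots,\nabla f(z_p))$ is non-degenerate. The expected sum of a non-negative weight over the tuples of critical points in this set is an integral over the set. The integrand is the density of the gradients at zero, times the conditional mean of the weight multiplied by $\prod_i|\det\hess f(z_i)|$. Critical points are almost surely non-degenerate.

\medskip\noindent\textbf{Borell-TIS inequality} \cite[Theorem 2.1.1]{AT}. The supremum of a bounded centred Gaussian process with variance at most $\sigma^2$ exceeds its mean by $t$ with probability at most $e^{-t^2/(2\sigma^2)}$.

\medskip\noindent\textbf{Integration by parts} \cite[Section 1.3]{Nua}, \cite[Chapter 5]{Bog}. Let $\bar f$ be a centred Gaussian field with kernel $K$ and Cameron-Martin space $H$. Lipschitz functionals of $\bar f$ belong to the Sobolev space $\mathbb D^{1,2}$. So do bounded Lipschitz $H$-valued maps whose derivative has bounded rank. For such $F$ and $V$, the divergence $\sD^*V$ satisfies $\bE[\partial_VF]=\bE[F\,\sD^*V]$ and
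\begin{equation}\label{skor}
\bE(\sD^*V)^2\le\bE\|V\|^2+\bE\|\sD V\|_{HS}^2 .
\end{equation}
Suppose also that $V$ is a random combination of the functions $K(\cdot,z)$ and $\partial_{z_i}K(\cdot,z)$, given by finite measures on a compact set. Let $\langle V,\bar f\rangle$ be the same combination of $\bar f(z)$ and $\partial_i\bar f(z)$. Then
\begin{equation}\label{div}
\sD^*V=\langle V,\bar f\rangle-\tr\sD V .
\end{equation}
Indeed, this is the usual formula for the projection of $V$ on finitely many vectors of an orthonormal basis of $H$. We may pass to the limit by \eqref{skor}, since the expansion of $\bar f$ in this basis converges locally in $C^1$ and $\sD V$ has finite rank.

\section{Calculus on the Poisson space}\label{app-poisson}

For the following facts see \cite[Chapters 4, 12 and 18]{LP} and \cite{Last}. The Mecke equation says that, for $F\ge0$,
\[
\int\sum_{x\in\mu}F(x,\mu)\,\Pi(d\mu)=\iint F(x,\mu+\delta_x)\,\lambda\,dx\,\Pi(d\mu).
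\]
The space $L^2(\Pi)$ is the orthogonal sum of the chaoses $\{I_m(\phi)\}$, $m\ge0$. Here $I_m(\phi)$ is the $m$-fold compensated integral of a symmetric kernel, and $\|I_m(\phi)\|^2=m!\,\lambda^m\int\phi^2$. Let $P_m$ be the projection on the $m$-th chaos. If $\CE(\Phi)<\infty$, then
\[
D_xI_m(\phi)=mI_{m-1}(\phi(x,\cdot)),\qquad P_mD_x\Phi=D_xP_{m+1}\Phi,\qquad\CE(\Phi)=\sum_mm\|P_m\Phi\|^2 .
\]
In particular the Poincar\'e inequality $\Var\Phi\le\CE(\Phi)$ holds.

The diagram formula expresses the mean of a product of multiple integrals with bounded kernels as a sum over partitions of all their variables. Each block has at least two elements, and at most one from each factor. The variables in a block are identified and integrated against $\lambda\,dx$. For Gaussian multiple integrals only the pairings appear.

For bounded $g$ and $\Phi=\sum I_m(\phi_m)\in L^2(\Pi)$, define
\begin{equation}\label{Tdef}
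T_m(g)\Phi=I_m(g\otimes\phi_{m-1})+I_m\Big(\phi_m\sum_{i=1}^mg(y_i)\Big)+\int g(y)D_yP_{m+1}\Phi\,\lambda\,dy .
\end{equation}
The first kernel is symmetrised, and the first two terms are absent when $m=0$. By the product formula, $T_m(g)\Phi=P_m[I_1(g)\Phi]$ whenever $I_1(g)\Phi\in L^2(\Pi)$. The Cauchy-Schwarz inequality, applied to each term, gives
\begin{equation}\label{T1}
\|T_m(g)\Phi\|^2\le C_m\Big(\lambda\int g^2+\|g\|_\infty^2\Big)\|\Phi\|^2 .
\end{equation}
In the same way, for a bounded kernel $b$ with $b_x=b(x,\cdot)$,
\begin{equation}\label{T2}
\int\|T_m(b_x)\Phi\|^2\lambda\,dx\le C_m\|b\|_*^2\|\Phi\|^2,\qquad\|b\|_*^2:=\lambda^2\iint b^2+\sup_y\lambda\int b(x,y)^2dx .
\end{equation}

\section{Critical variances of the examples}\label{app-ex}

For the Bargmann-Fock field, put $v=|y|^2/2$. The ratio defining $\sigma_c^2$ is $(e^{2v}-1-2v)/(e^v-1)^2$, which tends to $2$ as $v\to0$. It never exceeds $2$, because $2(e^v-1)^2-(e^{2v}-1-2v)$ vanishes at zero and has derivative $2(e^v-1)^2$. So $\sigma_c^2=2$ and $\kappa=3/4$. Condition 4 holds because the spectral measure has a positive density.

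For the RPW, put $t=|y|$. The ratio is
\[
\frac{1-J_0(t)^2-2J_1(t)^2}{(1-J_0(t))^2}=\frac{2\sum_{m\ge2}J_m(t)^2}{(1-J_0(t))^2}.
\]
For $t\le2$, let $v=t^2/4$. We have $J_m(t)^2\le v^m/m!^2$ and $1-J_0(t)\ge3v/4$, so the ratio is at most $\frac{32}9\sum_{m\ge2}m!^{-2}<1$. For $t\ge2$ we have $J_0(t)\le0.31$. Indeed $J_0(2)<0.23$, the local maxima of $J_0$ decrease, and the first one after the origin is $0.3001\ldots$ So the ratio is at most $(1+J_0)/(1-J_0)<1.9$. At that local maximum it exceeds $1$.

Thus $1<\sigma_c^2<2$ and $\kappa>3/4$. The rest of condition 4 holds because the variance of $f(y)$ given $\xi_0$ is $2\sum_{m\ge3}J_m(t)^2>0$. Conditions 2 and 3, with $\beta=1/2$, follow from the asymptotics of Bessel functions.

\end{document}
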